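\documentclass[aps,onecolumn,prd,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Relaxed G-Curvaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the curvature perturbation of a curvaton with Lagrangian $K(\sigma,X)-G(\sigma,X)\Box\sigma$ that relaxes toward a quadratic minimum during de Sitter inflation. For arbitrary $K$ and $G$, to all orders in the fluctuation and without slow roll, it is $\kappa=1-\sqrt{1-4m^2/9H^2}$ times the perturbation of the single-clock theory with the same Lagrangian, up to exponentially small terms. A dominant curvaton therefore has $f_{NL}^{local}=5(1-n_s)/12\kappa$, and its equilateral and orthogonal signals are amplified by the same factor $1/\kappa$. We determine which bispectra can be obtained in this way. We also prove that a polynomial family of models has no ghost or gradient instability from an arbitrarily strong Galileon regime until decay. This family gives a red tilt with a quadratic potential and, at leading order in slow variation, reaches $|f_{NL}^{equil}|\sim10^2$ with $f_{NL}^{local}\simeq1$.
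\end{abstract}

\maketitle

\section{Introduction}

Inflation explains why the universe is flat and homogeneous, and it supplies the seeds of cosmic structure. The observed perturbations are slightly red, $n_s\simeq0.965$ \cite{Planck6}, and consistent with Gaussianity. The Planck 2018 limits are $f_{NL}^{local}=-0.9\pm5.1$ and $f_{NL}^{equil}=-26\pm47$ \cite{Planck9}, and a recent reanalysis tightens them by a few percent \cite{PR4}. These data do not yet tell us which field produced the perturbations.

In the curvaton scenario \cite{curvaton} that field is subdominant during inflation and becomes important only afterwards. A prediction then requires two calculations: the fluctuation at horizon exit, and its nonlinear conversion into curvature perturbation. For a canonical field the conversion is well studied. The quadratic potential was treated to all orders in \cite{SVW}, general potentials were treated with an approximate onset of oscillations in \cite{KKT}, and nonperturbative results for self-interacting potentials have appeared recently \cite{Allegrini}. One lesson is that, at constant Hubble rate, a red tilt requires a tachyonic effective mass \cite{KKT,Kobayashi20}.

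Derivative interactions allow other bispectrum shapes. They have been considered for DBI curvatons \cite{DBIcurv,CaiWang}, for a derivative coupling to gravity \cite{FQP}, and in the effective theory of several fields \cite{SZ}. Cai and Wang \cite{CaiWang} identified the perturbation of a DBI curvaton with its time shift, and found the single-field equilateral signal divided by the transfer efficiency at decay. Wang, Qiu and Piao \cite{WQP} proposed the G-curvaton, which carries a generalized Galileon term \cite{Nicolis,KGB,Ginflation}, and estimated local and equilateral signals of up to ${\cal O}(10^2)$. Their estimate turns the field fluctuation at horizon exit directly into a density fluctuation at decay. It does not follow the field in between, or test its stability there. Stability is a real concern, since numerical studies of Galileon inflatons find instabilities when the Galileon term survives into the oscillations \cite{OT,graceful}.

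In this work we solve both problems for a {\it relaxed} G-curvaton, by which we mean one that enters the linear region around its minimum before the de Sitter stage ends. It may be arbitrarily nonlinear when the observed modes leave the horizon. Our main result, Eq.~(\ref{main}), is that the whole nonlinear conversion reduces to multiplication by one number, which does not depend on the interactions. Section II recalls the canonical curvaton. In Sec.~III we obtain the power spectrum, derive the conversion law, find the attainable bispectra, and prove the stability of a concrete family that includes power-law versions of the example in \cite{WQP}. Section IV discusses the range of validity.

\section{Review of the Canonical Curvaton}

We use $ds^2=-dt^2+a^2d{\bf x}^2$ and $X=-\partial_\mu\sigma\partial^\mu\sigma/2$. For ${\cal L}=X-m^2\sigma^2/2$ in de Sitter space, with $0<m<3H/2$, the homogeneous solutions are $e^{-\nu Ht}$ and $e^{-(3-\nu)Ht}$, where
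\begin{equation}\label{nu}
\nu=\frac32-\sqrt{\frac94-\mu^2}~,\qquad \mu\equiv\frac mH~.
\end{equation}
The spectral index is $n_s-1=2\nu$.

Once the Hubble rate has fallen well below $m$, the field oscillates and behaves as dust. Its conserved perturbation $\zeta_\sigma$ is defined on flat slices by $\rho_\sigma=\bar\rho_\sigma e^{3\zeta_\sigma}$ \cite{LMS}. Suppose that it decays suddenly, with energy fraction $\Omega$, and that the ambient radiation is unperturbed. The final curvature perturbation $\zeta$ then obeys \cite{SVW}
\begin{equation}\label{decay}
(1-\Omega)e^{-4\zeta}+\Omega e^{3(\zeta_\sigma-\zeta)}=1~,
\end{equation}
so that
\begin{equation}\label{decay2}
\zeta=r\zeta_\sigma+\frac12r(1-r)(3+r)\zeta_\sigma^2+\dots~,\qquad r\equiv\frac{3\Omega}{4-\Omega}\le1~.
\end{equation}
For a dominant curvaton, $r=1$, one has $\zeta=\zeta_\sigma$ even if the decay is gradual. Since $\zeta_\sigma=\frac23\ln(1+\delta\sigma/\sigma)$ with $\delta\sigma$ Gaussian, the ansatz $\zeta=\zeta_g+\frac35f_{NL}^{local}\zeta_g^2$ gives
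\begin{equation}\label{canon}
f_{NL}^{local}=\frac5{4r}-\frac53-\frac{5r}6~.
\end{equation}

\section{The Relaxed G-Curvaton Model}

We now take the action
\begin{equation}\label{action}
{\cal S}=\int d^4x\sqrt{-g}\,[K(\sigma,X)-G(\sigma,X)\Box\sigma]~,
\end{equation}
with smooth $K$ and $G$. For a homogeneous field, write $v=\dot\sigma$ and $\Gamma=\int_0^vG(\sigma,v'^2/2)\,dv'$. An integration by parts reduces the Lagrangian to $a^3\ell$, where
\begin{equation}\label{ell}
\ell=K-v\Gamma_{,\sigma}+H\ell_1~,\qquad \ell_1=3(vG-\Gamma)={\cal O}(v^3)~.
\end{equation}
Fluctuations are free of ghost and gradient instabilities when the coefficients \cite{WQP}
\begin{eqnarray}
{\cal D}&=&\ell_{,vv}=K_{,X}+2XK_{,XX}+6Hv(G_{,X}+XG_{,XX})-2(G_{,\sigma}+XG_{,X\sigma})~,\label{D}\\
{\cal C}&=&K_{,X}+2G_{,X}(\dot v+2Hv)+2XG_{,XX}\dot v-2(G_{,\sigma}-XG_{,X\sigma})\label{C}
\end{eqnarray}
are positive. The sound speed is given by $c_s^2={\cal C}/{\cal D}$. Mixing with gravity adds terms of order $X^2G_{,X}^2/M_{pl}^2$ \cite{KGB,Ginflation}, which we neglect.

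We make three assumptions.
\begin{itemize}
\item[(a)] The Hubble rate equals a constant $H$ up to a time $t_1$. Its later history is arbitrary, with $0<H(t)\le H$ and $\dot H/H^2$ bounded. The curvaton is a test field until a time $t_2$ with $H(t_2)\ll m$. The perturbation of the inflaton is negligible.
\item[(b)] The de Sitter solution $\sigma_0(t)$ is a healthy attractor. That is, $\dot\sigma_0\ne0$, ${\cal C}$ and ${\cal D}$ are positive, $c_s$ is bounded, and $a^3X{\cal D}$ grows at least as a positive power of $a$.
\item[(c)] With $z=(\sigma,\dot\sigma/H)$, near $z=0$ we have $K=X-m^2\sigma^2/2+{\cal O}(z^{q+2})$ and $G={\cal O}(z^{q+1})$, for some $q\ge1$ and $0<m<3H/2$. The solution $\sigma_0$ tends to this minimum with a nonzero component along the slow mode $e^{-\nu Ht}$.
\end{itemize}
We verify (b) and (c) for an explicit family in Sec.~III\,D. Superhorizon evolution is treated, as usual, at leading order in spatial gradients \cite{LMS}.

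\subsection{Power Spectrum of the Clock Fluctuation}

Because $\sigma_0$ is monotonic, it can serve as a clock. Following the effective theory of inflation \cite{EFT}, we set
\begin{equation}\label{clock}
\sigma(t,{\bf x})=\sigma_0(\phi)~,\qquad \phi=t+\psi(t,{\bf x})~,\qquad \zeta_c\equiv-H\psi~.
\end{equation}
The variable $\zeta_c$ is the curvature perturbation that would result if $\sigma$ ended inflation on reaching a fixed value. Its correlators are those of single-clock inflation in the decoupling limit.

Let $\delta=-\partial_\mu\phi\partial^\mu\phi-1$. Since $\Box\sigma=\dot\sigma_0\Box\phi-\ddot\sigma_0(1+\delta)$, the action keeps its form:
\begin{equation}\label{Lphi}
{\cal L}=\sum_{j\ge0}\frac{A_j(\phi)}{j!}\delta^j-\sum_{j\ge1}\frac{B_j(\phi)}{j!}\delta^j\,\Box\phi~.
\end{equation}
Here, with all functions evaluated on the background $X=X_0$,
\begin{equation}
B_j=\dot\sigma_0X_0^j\,\partial_X^jG~,\qquad
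A_j=X_0^j\,\partial_X^j\Big[K+\frac{X}{X_0}(\ddot\sigma_0G-\dot B_0)\Big]~.
\end{equation}
The term $B_0\Box\phi$ has been integrated by parts. With $s=(\partial_i\psi)^2/a^2$ and $\Delta=\partial_i^2\psi/a^2$,
\begin{equation}\label{blocks}
\delta=2\dot\psi+\dot\psi^2-s~,\qquad -\Box\phi=3H(1+\dot\psi)+\ddot\psi-\Delta~.
\end{equation}

The terms linear in $\psi$ give the background equation
\begin{equation}\label{tadpole}
\dot A_0=2a^{-3}\frac d{dt}\big[a^3(A_1+3HB_1)\big]~.
\end{equation}
For constant $H$, its time derivative cancels the $\psi^2$ and $\psi\dot\psi$ terms at second order. The remaining terms are
\begin{equation}
(A_1+3HB_1)(\dot\psi^2-s)+2(A_2+3HB_2)\dot\psi^2+2B_1\dot\psi(3H\dot\psi+\ddot\psi-\Delta)~.
\end{equation}
Integrating by parts, we obtain ${\cal L}_2=Z(\dot\psi^2-c_s^2s)$ with
\begin{equation}\label{Z}
Z=A_1+2A_2+6H(B_1+B_2)-\dot B_1=X_0{\cal D}~,\qquad
Zc_s^2=A_1+4HB_1+\dot B_1=X_0{\cal C}~.
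\end{equation}
The long-wavelength solutions are a constant and $\int dt/(a^3Z)$, so $\psi$ freezes by assumption (b). A constant $\psi$ solves the full nonlinear equation, since the homogeneous equation in de Sitter space is autonomous.

If the coefficients vary slowly around horizon exit, the Bunch--Davies modes and the spectrum are
\begin{equation}\label{modes}
\psi_k=\frac{H(1+ic_sk\tau)e^{-ic_sk\tau}}{\sqrt{4Zc_s^3k^3}}~,\qquad
{\cal P}_c=\frac{H^4}{8\pi^2Zc_s^3}\bigg|_{c_sk=aH}~,
\end{equation}
where $\tau$ is conformal time. This is equivalent to the field spectrum of \cite{WQP}.

\subsection{Converting the Clock Fluctuation into Curvature Perturbation}

After $\psi$ has frozen, each superhorizon patch is a homogeneous universe labelled by the single number $\zeta_c({\bf x})$. Whatever happens later, the $\delta N$ formula thus takes the form $\zeta=F(\zeta_c)$, with $F$ independent of the wavenumber. At tree level,
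\begin{equation}\label{general}
{\cal P}_\zeta=F'^2{\cal P}_c~,\qquad f_{NL}=\frac{f_c}{F'}+\frac56\frac{F''}{F'^2}~.
\end{equation}
Here $f_{NL}$ and $f_c$ are the bispectra of $\zeta$ and $\zeta_c$ on any given triangle, each divided by $\frac65(P_1P_2+P_2P_3+P_3P_1)$ for its own spectrum. The first term is divided by $F'$ because the bispectrum scales as $F'^3$ and the denominator as $F'^4$. This corrects the rule used in \cite{WQP}, where the intrinsic amplitude is multiplied by the transfer coefficient. We now calculate $F$.

By (c), the homogeneous equation near the minimum reads
\begin{equation}\label{near}
\ddot\sigma+3H(t)\dot\sigma+m^2\sigma={\cal O}(z^{q+1})~,
\end{equation}
with a smooth right-hand side. In de Sitter space the origin is a stable node, so $z_0(t)$ decays at least as $e^{-\nu'Ht}$ for every $\nu'<\nu$. Choose $\nu'$ with $(q+1)\nu'>\nu$ and insert this bound into the variation-of-constants formula for the two linear modes. It follows that $e^{\nu Ht}z_0$ converges. The source is then ${\cal O}(e^{-(q+1)\nu Ht})$, and a second insertion gives
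\begin{equation}\label{asym}
z_0(t)=\sigma_\infty e^{-\nu Ht}\big[(1,-\nu)+{\cal O}(e^{-\gamma Ht})\big]~,\qquad
\gamma=\min\{q\nu,\,3-2\nu\}~.
\end{equation}
If the two entries coincide, $\gamma$ is any smaller number. Assumption (c) says that $\sigma_\infty\neq0$. By (\ref{near}), the expansion may be differentiated in time any number of times.

Put $\sigma_1=\sigma_\infty e^{-\nu Ht_1}$. At the time $t_1$, the patch with label $\zeta_c$ is in the state
\begin{equation}\label{data}
z_0(t_1+\psi)=\sigma_1e^{\nu\zeta_c}\big[(1,-\nu)+{\cal O}(e^{-\gamma Ht_1})\big]~.
\end{equation}
The time shift has become an overall factor in the amplitude. The interactions enter only through $\sigma_\infty$, which is common to all patches.

For $t>t_1$, the rescaled variable $\hat z=z/\sigma_1$ obeys the linear part of (\ref{near}) with a smooth correction of order $\sigma_1^q={\cal O}(e^{-\gamma Ht_1})$. Solutions on the finite interval $[t_1,t_2]$ depend smoothly on their initial data and on parameters. Hence
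\begin{equation}
\hat z(t)=e^{\nu\zeta_c}\big[\hat z_{lin}(t)+{\cal O}(e^{-\gamma Ht_1})\big]~,
\end{equation}
where $\hat z_{lin}$ is the linear solution with initial data $(1,-\nu)$. It never vanishes and is the same in all patches. The energy density is $\frac12(\dot\sigma^2+m^2\sigma^2)[1+{\cal O}(z^q)]$, so at $t_2$ we have $\rho_\sigma/\bar\rho_\sigma=e^{2\nu\zeta_c}[1+{\cal O}(e^{-\gamma Ht_1})]$. Comparing with the definition of $\zeta_\sigma$, we arrive at
\begin{equation}\label{main}
\zeta_\sigma=\kappa\,\zeta_c+{\cal O}(e^{-\gamma Ht_1})~,\qquad
\kappa=\frac{2\nu}3=1-\sqrt{1-\frac{4m^2}{9H^2}}\in(0,1)~.
\end{equation}
The error estimate holds uniformly for bounded $\zeta_c$, and for each derivative with respect to $\zeta_c$. It refers to increasing $t_1$ with the history as a function of $t-t_1$ held fixed. We call the curvaton relaxed when this error is negligible.

Equations (\ref{main}) and (\ref{decay}) determine $F$ to all orders. We have used neither slow roll nor a criterion for the onset of oscillations. Note that $\zeta_\sigma\ne\zeta_c$: the time shift is conserved only while $H$ is constant, so it cannot be carried unchanged into the oscillating stage.

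It remains to check that the oscillations are stable. For ${\cal E}=v\ell_{,v}-\ell$, the equation of motion gives
\begin{equation}\label{lyap}
\dot{\cal E}=-3H(t)v\ell_{,v}-\dot H\ell_1=-3H(t)v^2\big[1+{\cal O}(z^q)\big]~.
\end{equation}
We used $\ell_{,v}|_{v=0}=0$, $\ell_{,vv}=1+{\cal O}(z^q)$, $\ell_1=v^2{\cal O}(z^q)$ and the bounds in (a). Also ${\cal E}=\frac12(v^2+m^2\sigma^2)[1+{\cal O}(z^q)]$. Thus ${\cal E}$ is a Lyapunov function near the origin, and for small $\sigma_1$ we have $z={\cal O}(\sigma_1)$ at all later times. Equations (\ref{D}), (\ref{C}) and (\ref{near}) then give
\begin{equation}\label{late}
{\cal C}=1+{\cal O}(\sigma_1^q)~,\qquad{\cal D}=1+{\cal O}(\sigma_1^q)
\end{equation}
uniformly until the curvaton decays.

\subsection{Non-Gaussianities of the Relaxed G-Curvaton}

For $r=1$, Eq.~(\ref{main}) gives $\langle\zeta^j\rangle=\kappa^j\langle\zeta_c^j\rangle$ for every $j$ and all momenta. Each connected $j$-point amplitude, normalized by $P_\zeta^{j-1}$, is its single-clock value times $\kappa^{2-j}$. We now work out the bispectrum for general $r$.

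We begin with the local type. A constant $\psi_L$ is removed by the de Sitter isometry $t\to t+\psi_L$, ${\bf x}\to e^{-H\psi_L}{\bf x}$. In the presence of a long mode $\zeta_{c,L}$, the short modes therefore have the spectrum ${\cal P}_c(ke^{-\zeta_{c,L}})$. This is the usual consistency relation $f_c^{local}=\frac5{12}(1-n_s)$ \cite{Maldacena,CZ}, and it does not require slow roll. By (\ref{general}), $\zeta$ and $\zeta_c$ have the same tilt. Combining (\ref{decay2}), (\ref{general}) and (\ref{main}), we find in the squeezed limit
\begin{equation}\label{local}
f_{NL}^{local}=\frac{5(1-n_s)}{12\,\kappa r}+\frac{5(1-r)(3+r)}{6r}~.
\end{equation}
For the free field, $n_s-1=2\nu=3\kappa$, and we recover (\ref{canon}) exactly. For a canonical field with a general potential, the slow-roll limit of (\ref{local}) is contained in Eqs.~(2.40) and (2.45) of \cite{KKT}. Here it holds for all $K$ and $G$. In particular, a red tilt implies
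\begin{equation}\label{lower}
f_{NL}^{local}>\frac5{12}(1-n_s)>0~.
\end{equation}

For the nonlocal types we work at leading order in the variation of the coefficients. The single-clock result is known \cite{MK,KYY,DT}; we include a derivation because it differs from the expression in \cite{WQP}. From (\ref{Lphi}) and (\ref{blocks}),
\begin{equation}
{\cal L}_3=\frac43(A_3+3HB_3)\dot\psi^3+2(A_2+3HB_2)\dot\psi(\dot\psi^2-s)
+\big[(B_1+2B_2)\dot\psi^2-B_1s\big](3H\dot\psi+\ddot\psi-\Delta)~.
\end{equation}
Under $\int d^4x\,a^3$ we may replace $\dot\psi^2\ddot\psi\to-H\dot\psi^3$ and $s\ddot\psi\to-Hs\dot\psi+\dot\psi^2\Delta$, which gives
\begin{equation}
{\cal L}_3=\Big[2A_2+\frac43A_3+2H(B_1+5B_2+2B_3)\Big]\dot\psi^3-Z(1-c_s^2)\dot\psi s-2(B_1+B_2)\dot\psi^2\Delta+B_1s\Delta~.
\end{equation}
The last two operators are redundant \cite{Creminelli,RP}. The linear equation $c_s^2\Delta=\ddot\psi+3H\dot\psi$ allows the replacements $\dot\psi^2\Delta\to2H\dot\psi^3/c_s^2$ and $s\Delta\to2Hs\dot\psi/c_s^2+2H\dot\psi^3/c_s^4$. The associated field redefinitions are proportional to $\dot\psi^2$ and $s$, and vanish outside the horizon. Hence ${\cal L}_3=\alpha\dot\psi^3+\beta\dot\psi s$, with
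\begin{eqnarray}
\alpha&=&2A_2+\frac43A_3+2H(B_1+5B_2+2B_3)-\frac{4H(B_1+B_2)}{c_s^2}+\frac{2HB_1}{c_s^4}~,\label{alpha}\\
\beta&=&-Z(1-c_s^2)+\frac{2HB_1}{c_s^2}~.\label{beta}
\end{eqnarray}

We insert the modes (\ref{modes}) into $\langle\psi^3\rangle=i\int d^4x\,a^3\langle[\psi^3,{\cal L}_3]\rangle$. With $k_t=k_1+k_2+k_3$, the only integrals needed are $\int_{-\infty}^0\tau^je^{ic_sk_t\tau}d\tau=(-1)^jj!/(ic_sk_t)^{j+1}$. The nonlocal bispectrum of $\zeta$ is
\begin{equation}\label{shape}
{\cal B}_\zeta=-\frac{(2\pi^2{\cal P}_\zeta)^2}{\kappa r}\bigg\{\frac{6\alpha/Z}{k_1k_2k_3k_t^3}
+\frac{\beta}{Zc_s^2}\sum_{cyc}\frac{k_1^2\,{\bf k}_2\cdot{\bf k}_3}{(k_1k_2k_3)^3}
\Big[\frac1{k_t}+\frac{k_2+k_3}{k_t^2}+\frac{2k_2k_3}{k_t^3}\Big]\bigg\}~.
\end{equation}
These two shapes span the equilateral and orthogonal types \cite{SSZ}. We denote their total amplitude at $k_1=k_2=k_3$ by $f_{NL}^{equil}$:
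\begin{equation}\label{equil}
f_{NL}^{equil}=\frac{f_c^{equil}}{\kappa r}~,\qquad
f_c^{equil}=-\frac5{81}\frac\alpha Z+\frac{85}{324}\frac\beta{Zc_s^2}~.
\end{equation}
The mass and the decay rate can be eliminated between (\ref{local}) and (\ref{equil}). For $n_s<1$,
\begin{equation}\label{relation}
|f_{NL}^{equil}|\le\frac{12f_{NL}^{local}}{5(1-n_s)}\,|f_c^{equil}|~,
\end{equation}
with equality for $r=1$. The same relation holds for each shape separately. For example, a dominant curvaton with $n_s=0.965$ and $f_{NL}^{local}=1$ amplifies the single-clock signal by a factor of about $69$.

We next show that (\ref{lower}) is the only restriction on the three amplitudes when $K$ and $G$ are free. Choose $n_s<1$ and any $f_{NL}^{local}$ obeying (\ref{lower}). Set $r=1$, and fix $\kappa$, and hence $m$, by (\ref{local}). Take $\sigma_0=\sigma_\infty e^{-\nu Ht}$ at all times, with $\sigma_\infty>0$. In the variables (\ref{Lphi}), the free field has $A_0=X_0-m^2\sigma_0^2/2$ and $A_1=X_0$, with all other coefficients zero.

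Now choose smooth functions $Z>0$, $0<c_s\le1$, $B_1$ and $A_3$ that take their free values after some time $t_0$, with $\dot Z/Z\ge-2\nu H$ throughout. Solve (\ref{Z}) for $A_1$ and $A_2$, integrate (\ref{tadpole}) backwards from $t_0$ for $A_0$, and set the other coefficients to zero. Returning from $\phi$ to $\sigma$ gives an action of the form (\ref{action}) that is free for $0<\sigma\le\sigma_0(t_0)$. We continue it as the free action to $\sigma\le0$. It has $\sigma_0$ as a solution and satisfies (b) and (c).

If $t_1$ is late enough that ${\cal E}(t_1)<m^2\sigma_0(t_0)^2/2$, the field never returns to the interacting region. The background is then stable with $c_s\le1$ at all times, and the error in (\ref{main}) vanishes. While the observed modes leave the horizon, take $Z\propto a^{1-n_s}$ with $c_s$, $B_1/Z$ and $A_3/Z$ constant. This gives the required tilt, and the normalization of $Z$ gives the required amplitude. Finally, $B_1$ sets $\beta$ in (\ref{beta}), after which $A_3$ sets $\alpha$ in (\ref{alpha}). Thus both nonlocal amplitudes are arbitrary, and the bound (\ref{lower}) is sharp.

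\subsection{A Concrete Stable Model}

The construction above tailors the Lagrangian to a trajectory. We now show that relaxation also occurs in the polynomial models
\begin{equation}\label{model}
K=X-\frac12m^2\sigma^2~,\qquad G=-g\,\sigma^pX^n~,
\end{equation}
with $g>0$ and integers $p\ge0$, $n\ge1$. Couplings of this type supply extra friction in Galileon inflation \cite{HiggsG,graceful}, and $n=1$ belongs to the example of \cite{WQP}. Here $q=p+2n-1$. We impose the single condition
\begin{equation}\label{cond}
(q+2)\,\nu<3~,
\end{equation}
which does not involve $g$.

For $\sigma>0$ and $\dot\sigma<0$, define
\begin{equation}
x=H\dot\sigma G_{,X}>0~,\qquad y=-\frac{\dot\sigma}{H\sigma}>0~,\qquad \eta=\frac{\ddot\sigma}{H\dot\sigma}~,\qquad
\lambda=\frac pn~,\qquad\omega=\frac p{2n-1}~.
\end{equation}
The Galileon term dominates when $x\gg1$. (The variable $x$ of \cite{WQP} has the opposite sign.) A prime will denote $d/dN$, with $N=Ht$. Equations (\ref{ell})--(\ref{C}) give, without approximation,
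\begin{eqnarray}
&&{\cal D}=1+x[6n+(n+1)\lambda y]~,\qquad {\cal C}=1+x[4+2n\eta-(n-1)\lambda y]~,\label{CD}\\
&&{\cal D}\eta=\frac{\mu^2}y-3-x\Big[9-3(n-1)\lambda y-\frac12\lambda(p-1)y^2\Big]~,\label{eom}\\
&&x'=(2n-1)\,x\,(\eta-\omega y)~,\qquad y'=y\,(\eta+y)~.\label{flow}
\end{eqnarray}
The signs of $y'$ and $x'$ are those of
\begin{equation}
\Psi\equiv{\cal D}(\eta+y)=\frac{\mu^2}y-3+y-xU(y)~,\qquad
\Phi\equiv{\cal D}(\eta-\omega y)=\frac{\mu^2}y-3-\omega y-xW(y)~,
\end{equation}
where
\begin{eqnarray}
U&=&9-3[2n+(n-1)\lambda]y-\frac12\lambda(q+2)y^2~,\\
W&=&9+[6n\omega-3(n-1)\lambda]y+\lambda\Big[(n+1)\omega-\frac{p-1}2\Big]y^2~.
\end{eqnarray}
For $0<y\le\nu$, condition (\ref{cond}) gives $U\ge9-3(2n+p)y>0$. The coefficients of $W$ are nonnegative because $n\omega\ge p/2$, so $\Phi_{,y}<0$.

Consider the region
\begin{equation}\label{region}
{\cal R}=\{x>0,\ \ 0<y<\nu,\ \ -y\le\eta\le\omega y\}~.
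\end{equation}
It lies between the curves $\Phi=0$ and $\Psi=0$. Both behave as $x\simeq\mu^2/9y$ at small $y$, so ${\cal R}$ extends to arbitrarily large $x$. On $\Phi=0$ we have $x'=0$ and $y'=(1+\omega)y^2$, so that $\Phi'=\Phi_{,y}y'<0$. On $\Psi=0$ we have $y'=0$ and $x'=-qxy$, so that $\Psi'=qxyU>0$. The flow points inward on both curves. Inside, $y'\ge0$ and $-qy\le x'/x\le0$, so $x$ stays positive and bounded. The line $y=\nu$ cannot be reached, since $\Psi=-xU<0$ there. A solution that starts in ${\cal R}$ therefore stays in it throughout the de Sitter stage.

Since $x$ and $y$ are monotonic and bounded, they converge to a fixed point. There $\eta=-y$, so $x'=-qxy$ forces $x=0$, and then $y=\nu$. Thus $z\to0$. Moreover, $y<\nu$ makes $\sigma e^{\nu N}$ increase, so $\sigma_\infty>0$. This establishes (c).

To establish (b), insert the two bounds on $\eta$ into (\ref{CD}):
\begin{eqnarray}
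{\cal C}&\ge&1+x\big[4-(2n+(n-1)\lambda)y\big]>1+x~,\\
{\cal D}-{\cal C}&=&x\,[6n-4+2py-2n\eta]\ge(6n-4)x>0~.
\end{eqnarray}
Hence $0<c_s^2<1$. From $y'\ge0$ and $x'\ge-qxy$ we also have ${\cal D}'\ge-qy({\cal D}-1)$, so
\begin{equation}
(\ln a^3Z)'=3+2\eta+\frac{{\cal D}'}{\cal D}\ge3-(q+2)\nu>0~.
\end{equation}

Every solution starting in ${\cal R}$ thus satisfies (b) and (c), however large $x$ is initially. By (\ref{cond}), $\gamma=q\nu$. Since $x\propto e^{-q\nu N}$ at late times, the errors in (\ref{main}) and (\ref{late}) are of order $x_1\equiv x(t_1)$. For small enough $x_1$ there is no ghost or gradient instability at any time up to decay. During the oscillations $c_s^2$ can exceed unity, but only by ${\cal O}(x_1)$.

We now evaluate the observables at leading order in $\eta$, $x'/x$, $y$ and $\lambda y$. Equations (\ref{CD}) and (\ref{eom}) reduce to
\begin{equation}\label{sr}
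{\cal D}=1+6nx~,\qquad{\cal C}=1+4x~,\qquad3y(1+3x)=\mu^2~.
\end{equation}
Differentiating the last relation gives $\eta+y=-3x'/(1+3x)$. With (\ref{flow}), we find
\begin{equation}\label{xN}
\frac{x'}x=-\frac{q\mu^2}{3(1+6nx)}~,\qquad \ln x+6nx={\rm const}-\frac{q\mu^2}3N~.
\end{equation}
Since ${\cal P}_c\propto{\cal D}^{1/2}{\cal C}^{-3/2}\dot\sigma^{-2}$, the tilt is
\begin{equation}\label{tilt}
1-n_s=\frac{\mu^2}3\Sigma~,\qquad
\Sigma=\frac q{1+6nx}\bigg[\frac{3nx}{1+6nx}+\frac{6x^2}{(1+3x)(1+4x)}\bigg]-\frac2{1+3x}~.
\end{equation}
At this order $\kappa=2\mu^2/9$, so a dominant curvaton has $f_{NL}^{local}=5\Sigma/8$. As $x\to0$ we recover the blue tilt and the value $-5/4$ of the free field. For $x\gg1$, $\Sigma\simeq(p-2n-1)/6nx$. The spectrum is then red if $p>2n+1$, although the potential is convex and $H$ is constant.

For the nonlocal part, $HB_1=xX_0$, $B_2=(n-1)B_1$, $B_3=(n-1)(n-2)B_1$ and $A_2=A_3=0$ at this order. Then (\ref{equil}) becomes
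\begin{equation}\label{fc}
f_c^{equil}=-\frac{10}{81}\,\frac{x\big[(c_s^{-2}-n)^2+n(n-1)\big]}{1+6nx}-\frac{85}{162}\,\frac{x(3n-2-c_s^{-2})}{1+4x}~.
\end{equation}
For $n=1$ this simplifies to
\begin{equation}\label{fc1}
f_c^{equil}=\frac{5x^2(17+94x)}{81(1+4x)^2(1+6x)}~.
\end{equation}
It starts at order $x^2$, whereas the expression in \cite{WQP} is linear in $x$. The linear term must be absent, because at $c_s=1$ the cubic Galileon vertex is proportional to the free field equation.

The logarithmic derivative of (\ref{fc1}) is $2/[x(1+4x)]-8/[(17+94x)(1+6x)]$, which is positive. So $f_c^{equil}$ rises from zero to $235/3888$, the value for potential-driven G-inflation \cite{HiggsG}. For $n=1$, Eq.~(\ref{fc1}) does not depend on the potential or on the slowly varying coupling function. Any relaxed, red-tilted, subluminal curvaton with $K=X-V(\sigma)$ and $G=-g(\sigma)X$ therefore obeys, at this order,
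\begin{equation}\label{n1}
0\le f_{NL}^{equil}<\frac{47}{324}\,\frac{f_{NL}^{local}}{1-n_s}\simeq4.1\,f_{NL}^{local}~,
\end{equation}
where the last form uses $n_s=0.965$. The neglected slow-variation terms can be comparable to $f_{NL}^{local}$, so the coefficient $4.1$ is not a precision prediction. Even so, an equilateral signal of order $10^2$ with a local signal of order one is out of reach in this class.

Higher $n$ removes this limitation. Substituting into (\ref{xN})--(\ref{fc}) with $r=1$ gives the following examples. Here $x$ is the value at horizon exit and $x_1$ is the value $50$ e-folds later.
\begin{center}
\begin{tabular}{cccc|cccc}
\hline
$~n~$&$~p~$&$~m^2/H^2~$&$~x~$&$~n_s~$&$~f_{NL}^{local}~$&$~f_{NL}^{equil}~$&$~\ln x_1~$\\
\hline
1&7&0.30&1&0.967&0.2&$0.6$&$-34$\\
4&41&0.06&1/2&0.967&1.0&$-41$&$-37$\\
8&81&0.06&1/2&0.964&1.1&$-100$&$-73$\\
\hline
\end{tabular}
\end{center}
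All three satisfy (\ref{cond}), and their slow-variation parameters are below $0.2$. The observed amplitude ${\cal P}_\zeta=\kappa^2{\cal P}_c\simeq2.1\times10^{-9}$ fixes $\sigma/H$ at horizon exit, and $x$ then fixes $g$ in units of $H$. The ratio $H/M_{pl}$ can be taken small enough to justify the test-field treatment. Since $\Sigma\ge-2$, the spectrum grows by at most $e^{2\mu^2N/3}$ toward small scales, and stays below $10^{-4}$ over these $50$ e-folds.

\section{Conclusion and Discussions}

We have shown that a relaxed G-curvaton inherits the statistics of its own clock. The relation $\zeta_\sigma=\kappa\zeta_c$ holds for arbitrary $K$ and $G$ and to all orders, with $\kappa$ fixed by $m/H$. It ties the local signal to the tilt, and amplifies the nonlocal signals by a factor that a measurement of $f_{NL}^{local}$ would determine for a dominant curvaton. With a red tilt, the attainable local amplitudes are exactly those above the single-clock value, and both nonlocal amplitudes are free. The polynomial models (\ref{model}) realize the scenario with stability proved from horizon exit to decay.

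The conversion law, the local relation and the stability proofs do not use slow roll. The nonlocal amplitudes and the tabulated values are leading-order results. The expansion in $\psi$ needs ${\cal P}_c={\cal P}_\zeta/\kappa^2r^2\ll1$, which limits how small $\kappa$ can be in practice. We have not treated $m\ge3H/2$. For an attractor curvaton that is still nonlinear at the end of inflation, Eq.~(\ref{general}) applies but $F$ depends on the later history. The large equilateral examples need high powers in $G$, whose ultraviolet origin and radiative stability we have not examined.

The assumption of constant $H$ also matters for the bounds, as the case $n=1$ shows at leading order in slow roll. There $H\dot\sigma$ is a function of $\sigma$ alone, so the motion is autonomous in the time $T=\int dt/H$, with $\sigma\propto e^{-m^2T/3}$ near the minimum. A shift in $T$ gives $\zeta_\sigma=\kappa\zeta_c$, with $\kappa=2m^2/9H^2$ evaluated at horizon exit. The spectrum of $\zeta_\sigma$ is then $H^2$ times a function of $\sigma$, and a long mode changes only the second factor. Consequently $1-n_s$ in (\ref{local}) is replaced by $1-n_s-2\epsilon$, where $\epsilon=-\dot H/H^2$. A negative $f_{NL}^{local}$ would thus exclude the relaxed G-curvaton whenever the red tilt is produced by the curvaton itself, and not by the decrease of $H$.

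\begin{thebibliography}{99}
\bibitem{Planck6} Planck Collaboration, arXiv:1807.06209.
\bibitem{Planck9} Planck Collaboration, arXiv:1905.05697.
\bibitem{PR4} G.~Jung {\it et al.}, arXiv:2504.00884.
\bibitem{curvaton} K.~Enqvist and M.~S.~Sloth, hep-ph/0109214; D.~H.~Lyth and D.~Wands, hep-ph/0110002; T.~Moroi and T.~Takahashi, hep-ph/0110096.
\bibitem{SVW} M.~Sasaki, J.~V\"aliviita and D.~Wands, astro-ph/0607627.
\bibitem{KKT} M.~Kawasaki, T.~Kobayashi and F.~Takahashi, arXiv:1107.6011.
\bibitem{Allegrini} S.~Allegrini, A.~J.~Iovino, G.~Perna and H.~Veerm\"ae, arXiv:2606.28296.
\bibitem{Kobayashi20} T.~Kobayashi, arXiv:2005.01741.
\bibitem{DBIcurv} S.~Li, Y.-F.~Cai and Y.-S.~Piao, arXiv:0806.2363; J.~Zhang, Y.-F.~Cai and Y.-S.~Piao, arXiv:0912.0791.
\bibitem{CaiWang} Y.-F.~Cai and Y.~Wang, arXiv:1005.0127.
\bibitem{FQP} K.~Feng, T.~Qiu and Y.-S.~Piao, arXiv:1307.7864; K.~Feng and T.~Qiu, arXiv:1409.2949.
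\bibitem{SZ} L.~Senatore and M.~Zaldarriaga, arXiv:1009.2093.
\bibitem{WQP} H.~Wang, T.~Qiu and Y.-S.~Piao, ``G-Curvaton,'' arXiv:1110.1795.
\bibitem{Nicolis} A.~Nicolis, R.~Rattazzi and E.~Trincherini, arXiv:0811.2197.
\bibitem{KGB} C.~Deffayet, O.~Pujol\`as, I.~Sawicki and A.~Vikman, arXiv:1008.0048.
\bibitem{Ginflation} T.~Kobayashi, M.~Yamaguchi and J.~Yokoyama, arXiv:1008.0603.
\bibitem{OT} J.~Ohashi and S.~Tsujikawa, arXiv:1207.4879.
\bibitem{graceful} K.~Kamada, T.~Kobayashi, T.~Kunimitsu, M.~Yamaguchi and J.~Yokoyama, arXiv:1309.7410.
\bibitem{LMS} D.~H.~Lyth, K.~A.~Malik and M.~Sasaki, astro-ph/0411220.
\bibitem{EFT} C.~Cheung, P.~Creminelli, A.~L.~Fitzpatrick, J.~Kaplan and L.~Senatore, arXiv:0709.0293.
\bibitem{Maldacena} J.~Maldacena, astro-ph/0210603.
\bibitem{CZ} P.~Creminelli and M.~Zaldarriaga, astro-ph/0407059.
\bibitem{MK} S.~Mizuno and K.~Koyama, arXiv:1009.0677.
\bibitem{KYY} T.~Kobayashi, M.~Yamaguchi and J.~Yokoyama, arXiv:1103.1740.
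\bibitem{DT} A.~De~Felice and S.~Tsujikawa, arXiv:1107.3917.
\bibitem{Creminelli} P.~Creminelli, G.~D'Amico, M.~Musso, J.~Nore\~na and E.~Trincherini, arXiv:1011.3004.
\bibitem{RP} S.~Renaux-Petel, arXiv:1107.5020.
\bibitem{SSZ} L.~Senatore, K.~M.~Smith and M.~Zaldarriaga, arXiv:0905.3746.
\bibitem{HiggsG} K.~Kamada, T.~Kobayashi, M.~Yamaguchi and J.~Yokoyama, arXiv:1012.4238.
\end{thebibliography}

\end{document}
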